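\documentclass[11pt,a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cY}{\mathcal Y}
\newcommand{\dd}{\mathrm d}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\ReLU}{\mathrm{ReLU}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{A Short Proof of the Convergence Rate of Spherical First Hitting Diffusion Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
First hitting diffusion models generate data on a sphere by running a Brownian motion with a learned drift until it leaves the ball. Bienewald and Trottner proved that, when the drift is a sparse ReLU network trained by denoising score matching, the output converges in total variation at the minimax rate for Sobolev densities, up to a factor $(\log n)^{7/2}$. We give a short, self-contained proof. One application of It\^o's formula controls both the size of the loss and the error of replacing the target by a harmonic polynomial. Carath\'eodory's theorem writes this polynomial as a short sum of powers of complex linear forms, which a network evaluates by repeated squaring. The argument applies to the same estimator under the same assumptions, needs smaller networks, and lowers the logarithmic factor to $(\log n)^3$.
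\end{abstract}

\section{Introduction}

Score-based generative models \cite{song} learn the drift of a diffusion that carries a simple initial law to the law of the data. Usually the diffusion runs for a fixed time. The first hitting diffusion models (FHDMs) of Ye, Wu and Liu \cite{ye} instead stop it when it reaches the known support of the data. For data on the unit sphere of $\R^d$, the ideal drift is the score $\nabla\log h$ of a positive harmonic function $h$ on the ball.

Bienewald and Trottner \cite{BT} showed that spherical FHDMs estimate an $\alpha$-Sobolev density at the rate $n^{-\alpha/(2\alpha+d-1)}(\log n)^{7/2}$ in total variation, and that the power of $n$ is optimal. The main difficulty is one of dimension. The score depends on $d$ variables and may blow up at the boundary, yet the network approximating it must be as small as one for a function of $d-1$ variables. The construction in \cite{BT} uses an inner ball and dyadic shells, radial Chebyshev interpolation, stereographic charts, partitions of unity and a network approximation theorem for Sobolev functions. Its error is measured through Green kernel estimates.

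\subsection*{Our contribution}

We prove the main theorem of \cite{BT} without any of these tools. Three observations replace them.
\begin{enumerate}
\item For a positive harmonic function $u$, the score matching error of $\nabla\log u$ is twice a relative entropy of exit laws. It is therefore controlled by the $L^2$-distance between $u$ and $h$ on a sphere, and no derivative of $h-u$ has to be estimated.
\item The harmonic polynomials of degree at most $K$ form a space of dimension $N\asymp K^{d-1}$. The truncation of $h$ to this space is, after normalisation, a convex combination of $N+1$ functions $\re(w\cdot z)^l$. Powers and quotients each take $O(\log n)$ multiplications, so a single network gadget computes its score on the whole closed ball.
\item The score of the Poisson kernel is at least $(1-\norm z)^{-1}$ in norm. It thus dominates every admissible network up to a constant, and the identity in the first observation also bounds the loss.
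\end{enumerate}
No result of \cite{BT} is assumed. We use textbook stochastic calculus, basic facts on harmonic functions, the theorems of Pinsker and Carath\'eodory, and the ReLU approximation of the product of two numbers.

\subsection*{Related work}

The closest work is \cite{BT}, which contains the only earlier proof known to us. From it we take the estimator, the splitting of the risk into early stopping, generalisation and approximation errors, the truncation in spherical harmonics, and the upper bound in Lemma~\ref{lem:score}. The case $u=1$ of identity \eqref{eq:entropy} appears in its Appendix~A. The general case expresses the familiar fact that path measures with common bridges have the relative entropy of their endpoint laws \cite{leonard}. Miyatake \cite{miyatake} also obtains a simple minimax analysis from spectral truncation, for a linear score estimator on the torus with a fixed time horizon.

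The statistical argument follows the scheme of Oko, Akiyama and Suzuki \cite{oko}. It combines the denoising identity of Vincent \cite{vincent}, a variance bound as in \cite{holk}, a classical exponential moment argument \cite{barron91} and the usual covering bound for sparse networks \cite{schmidt}.

Representing harmonic functions by powers of isotropic linear forms goes back to Laplace and Whittaker \cite{whittaker}. See \cite{canino} for the algebraic theory and \cite{ballini} for neural solvers of the Laplace equation based on Whittaker's formula. Our use of Carath\'eodory's theorem is the standard argument for Tchakaloff's cubature theorem \cite{tchakaloff}, and building networks by sparsifying an integral representation is an idea of Barron \cite{barron93}. The multiplication network is due to Yarotsky \cite{yarotsky} and the division scheme to Goldschmidt \cite{goldschmidt}. Telgarsky \cite{telgarsky} used fast exponentiation and geometric series to emulate rational functions by ReLU networks. What is new here is the combination of these ingredients.

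\subsection*{Notation}

We write $\norm\cdot$ for the Euclidean norm, $B_\rho\subset\R^d$ for the open ball of radius $\rho$ about $0$, and $B=B_1$. The surface measure $\sigma$ on $\partial B$ is normalised to have mass one, and $\norm\cdot_2$ is the norm of $L^2(\sigma)$. The product $w\cdot z=\sum_kw_kz_k$ is bilinear also for complex $w$. Constants in $\lesssim$ may depend on $d$ and on the quantities $z_0,\alpha,\pi_{\min},\norm{\pi^*}_{H^\alpha},\kappa$ introduced below, but not on $n$ or $\varepsilon$.

\subsection*{Structure of the paper}

Section~\ref{sec:setting} describes the model and states the theorem. Section~\ref{sec:proof} bounds the three sources of error and combines the bounds. Section~\ref{sec:conclusion} comments on the scope of the method. The intermediate results are proved in the appendices.

\section{Setting and main result}\label{sec:setting}

Fix $d\ge3$ and $z_0\in B$. The Poisson kernel of $B$ is
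\[
q(x\mid z)=\frac{1-\norm z^2}{\norm{z-x}^d},\qquad x\in\partial B,\ z\in B.
\]
The data $X_1,\dots,X_n$ are i.i.d.\ with law $\Pi^*(\dd x)=\pi^*(x)q(x\mid z_0)\,\sigma(\dd x)$. Put
\[
h(z)=\int\pi^*(x)q(x\mid z)\,\sigma(\dd x),\qquad s^*=\nabla\log h,\qquad s_x=\nabla\log q(x\mid\cdot).
\]
Both $h$ and $q(x\mid\cdot)$ are positive and harmonic on $B$, and $h(z_0)=1$.

Throughout, $0<\varepsilon<(1-\norm{z_0})/2$ and $\rho=1-\varepsilon$. For a Lipschitz vector field $s$ on $\overline B_\rho$, let $\PP_s$ be the law of the solution of
\[
\dd Z_t=s(Z_t)\,\dd t+\dd W_t,\qquad Z_0=z_0,
\]
stopped at its exit time $\tau$ from $B_\rho$. Here $W$ is a Brownian motion. It\^o's formula for $e^{\lambda z_1}$ with $\lambda>2\sup\norm s$ shows that $\E_s\tau<\infty$. Let $\Pi_s$ be the law of the projected exit point $Z_\tau/\rho$. For $s=0$, Brownian scaling gives
\begin{equation}\label{eq:exit}
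\Pi_0(\dd x)=q(x\mid z_0/\rho)\,\sigma(\dd x),\qquad \norm{z_0/\rho}\le\frac{2\norm{z_0}}{1+\norm{z_0}}<1.
\end{equation}
In particular this density is $\lesssim1$.

For a positive harmonic function $g$ on $B$, define the occupation measure
\[
\mu_g(A)=\E_{\nabla\log g}\int_0^\tau\mathbf 1_A(Z_t)\,\dd t .
\]
We write $\mu_x$ when $g=q(x\mid\cdot)$ and $\mu$ when $g=1$. Note that $\mu(B)=\E_0\tau\le1/d$.

\begin{lemma}[$h$-transforms]\label{lem:doob}
Let $g,u$ be positive and harmonic on $B$, and let $f$ be bounded and measurable. Then
\begin{gather}
\mu_g(\dd z)=\frac{g(z)}{g(z_0)}\,\mu(\dd z),\qquad
\E_{\nabla\log g}[f(Z_\tau)]=\frac{\E_0[(fg)(Z_\tau)]}{g(z_0)},\label{eq:doob}\\
\frac12\int\norm{\nabla\log g-\nabla\log u}^2\,\dd\mu_g
=\E_{\nabla\log g}\Big[\log\frac gu(Z_\tau)\Big]-\log\frac gu(z_0).\label{eq:entropy}
\end{gather}
\end{lemma}

\begin{lemma}[size of the scores]\label{lem:score}
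For $x\in\partial B$ and $z\in B$,
\[
\frac1{1-\norm z}\le\norm{s_x(z)}\le\frac{d+2}{1-\norm z}.
\]
The upper bound also holds for $\nabla\log u$ whenever $u$ is harmonic on $B$ and is continuous and positive on $\overline B$.
\end{lemma}

Both lemmas are proved in Appendix~\ref{app:setting}.

\subsection{Assumptions on the target distribution}\label{sec:assumptions}

Let $\cY_l$ be the space of real homogeneous harmonic polynomials of degree $l$, and let $M_l=\dim\cY_l$. We use the following facts from \cite[Chapter~5]{axler}.
\begin{itemize}
\item The restrictions of the $\cY_l$ to $\partial B$ decompose $L^2(\sigma)$ orthogonally, and $M_l\lesssim(1+l)^{d-2}$.
\item For an orthonormal basis $(Y_{lm})_m$ of $\cY_l$, put $Y_l(x,z)=\sum_mY_{lm}(x)Y_{lm}(z)$. Then $Y_l(x,x)=M_l$ for every $x\in\partial B$.
\item An element of $\cY_l$ that is invariant under all orthogonal maps fixing $x\in\partial B$ is a multiple of $Y_l(x,\cdot)$.
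\end{itemize}
The component of $\pi^*$ in $\cY_l$ is
\begin{equation}\label{eq:component}
\pi_l(z)=\int\pi^*(x)Y_l(x,z)\,\sigma(\dd x).
\end{equation}
We make the assumptions of \cite{BT}, except that $\alpha$ need not be an integer.
\begin{enumerate}
\item[($\mathcal H1$)] For some $\alpha>(d-1)/2$, we have $\norm{\pi^*}_{H^\alpha}^2:=\sum_{l\ge0}\big[1+(l(l+d-2))^\alpha\big]\norm{\pi_l}_2^2<\infty$.
\item[($\mathcal H2$)] For some constant $\pi_{\min}>0$, we have $\pi^*\ge\pi_{\min}$.
\end{enumerate}
Two applications of the Cauchy--Schwarz inequality give, for $K\ge1$,
\begin{equation}\label{eq:tail}
\sum_{l>K}\sup_{\overline B}|\pi_l|\le\sum_{l>K}\sqrt{M_l}\,\norm{\pi_l}_2
\lesssim\Big(\sum_{l>K}l^{d-2-2\alpha}\Big)^{1/2}\lesssim K^{(d-1)/2-\alpha}.
\end{equation}
Hence $\sum_l\pi_l$ converges uniformly on $\overline B$. Its sum is the continuous harmonic extension of $\pi^*$, which is $h$, and $\pi_{\min}\le h\lesssim1$.

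\subsection{Generation and estimation strategy}

The explicit score matching error of a drift $s$ and its denoising loss at $x\in\partial B$ are
\[
R(s)=\int\norm{s-s^*}^2\,\dd\mu_h,\qquad L_s(x)=\int\norm{s-s_x}^2\,\dd\mu_x .
\]
By the definition of the occupation measures, these are the expected path integrals used in \cite{BT}. The first controls the generated law, and the second makes it accessible from data.

\begin{proposition}\label{prop:girsanov}
If $s$ is Lipschitz on $\overline B_\rho$, then $\TV(\Pi_{s^*},\Pi_s)\le\frac12\sqrt{R(s)}$.
\end{proposition}

\begin{proposition}\label{prop:denoising}
We have $\int\mu_x\,\Pi^*(\dd x)=\mu_h$. Moreover, $\E[L_s(X_1)-L_{s^*}(X_1)]=R(s)$ for every bounded measurable $s$ on $B_\rho$.
\end{proposition}

The proofs are in Appendix~\ref{app:setting}. Let $\mathrm{NN}(\mathsf{L,W,S,B})$ consist of the maps
\[
A^{\mathsf L}\circ\ReLU(\cdot-b^{\mathsf L})\circ\dots\circ A^1\circ\ReLU(\cdot-b^1)\circ A^0\colon\R^d\to\R^d
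\]
whose layers have dimension at most $\mathsf W$, and whose matrices $A^i$ and vectors $b^i$ together have at most $\mathsf S$ non-zero entries, each of modulus at most $\mathsf B$. The approximation class and the estimator are
\begin{gather*}
\cS=\Big\{s\in\mathrm{NN}(\mathsf{L,W,S,B}):\norm{s(z)}\le\frac{12(d+2)}{1-\norm z}\text{ for all }z\in B\Big\},\\
\hat s\in\operatorname*{arg\,min}_{s\in\cS}\frac1n\sum_{i=1}^nL_s(X_i).
\end{gather*}
The class $\cS$ is compact in the uniform norm on $\overline B$, and $L_s(x)$ is continuous in $(s,x)$ by \eqref{eq:doob}. Measurable minimisers therefore exist, and $\hat s$ may be any of them. The algorithm runs the diffusion with drift $\hat s$, driven by noise independent of the data, and returns $Z_\tau/\rho$. Given the data, its output has law $\Pi_{\hat s}$.

\subsection{Main result}

\begin{theorem}\label{thm:main}
Let $n\ge2$ and $r_n=n^{-\alpha/(2\alpha+d-1)}$. Fix $\kappa\ge1$ and suppose that $r_n^\kappa\le\varepsilon\le r_n$. There are network size parameters, depending only on $n,d,\alpha$ and satisfying
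\begin{equation}\label{eq:sizes}
\mathsf L\lesssim\log^2n,\quad \mathsf W\lesssim n^{\frac{d-1}{2\alpha+d-1}},\quad
\mathsf S\lesssim n^{\frac{d-1}{2\alpha+d-1}}\log^2n,\quad \mathsf B\lesssim n^3,
\end{equation}
such that, under $(\mathcal H1)$ and $(\mathcal H2)$,
\[
\E\big[\TV(\Pi^*,\Pi_{\hat s})\big]\lesssim n^{-\frac{\alpha}{2\alpha+d-1}}(\log n)^3 .
\]
\end{theorem}

\begin{remark}
The theorem in \cite[Section~2.3]{BT} is stated for $\varepsilon=r_n^{1/\beta}$, where $\beta=(\alpha-(d-1)/2)\wedge1$, and the last step of its proof takes $\varepsilon=r_n^{2/\beta}$. Both choices are covered here. That theorem allows an extra factor $\log^2n$ in $\mathsf W$, an extra factor $\log n$ in $\mathsf S$ and any polynomial $\mathsf B$, and it has $(\log n)^{7/2}$ in the rate. It is thus implied by Theorem~\ref{thm:main}. If $\mathsf{W,S,B}$ are increased to those orders, our proof gives the factor $(\log n)^{7/2}$.
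\end{remark}

The proof has three parts. Early stopping costs $O(\varepsilon)$. Empirical risk minimisation costs $\mathsf{SL}\log^2n/n$ in terms of $R$. Finally, $\cS$ contains a network whose error $R$ is $O(r_n^2)$.

\section{Proof of the total variation rate}\label{sec:proof}

\subsection{Early-stopping bound}

Stopping at radius $\rho$ damps the component $\pi_l$ by the factor $\rho^l$. Since $1-\rho^l\le l\varepsilon$, one derivative in $L^2$ suffices for the following bound, which is proved in Appendix~\ref{app:early}.

\begin{proposition}\label{prop:early}
We have $\TV(\Pi^*,\Pi_{s^*})\lesssim\varepsilon$.
\end{proposition}

\subsection{Generalisation error}\label{sec:generalisation}

By Lemma~\ref{lem:score}, every $s\in\cS$ is dominated by a multiple of $s_x$, and \eqref{eq:entropy} evaluates the integral of $\norm{s_x}^2$. This gives a uniform bound on the loss.

\begin{lemma}[bound on the loss]\label{lem:loss}
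There is $\Lambda\lesssim\log\varepsilon^{-1}$ such that $L_s(x)\le\Lambda$ and $\mu_x(B)\le\Lambda$ for all $x\in\partial B$ and $s\in\cS\cup\{s^*\}$.
\end{lemma}

We now face a bounded least squares problem. Let $\mathcal N(\delta)$ be the smallest size of a subset of $\cS$ that is $\delta$-dense in $\cS$ for the norm $\sup_B\norm\cdot$.

\begin{theorem}[oracle inequality]\label{thm:oracle}
For every $\delta>0$,
\[
\E[R(\hat s)]\le2\inf_{s\in\cS}R(s)+\frac{16\Lambda\log\mathcal N(\delta)}n+6\Lambda\delta .
\]
\end{theorem}

\begin{lemma}[covering number]\label{lem:cover}
If $\mathsf W\ge d$, $\mathsf B\ge1$ and $\delta\le1/2$, then $\log\mathcal N(\delta)\lesssim\mathsf{SL}\log(\mathsf{WB}/\delta)$.
\end{lemma}

These three statements are proved in Appendix~\ref{app:generalisation}.

\subsection{Approximation error}\label{sec:approximation}

\begin{theorem}\label{thm:approx}
There are size parameters as in \eqref{eq:sizes}, depending only on $n,d,\alpha$, such that for all sufficiently large $n$ the class $\cS$ contains a network $\phi$ with $R(\phi)\lesssim r_n^2$.
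\end{theorem}

The network imitates the score of a harmonic polynomial. Set
\[
K=\lceil n^{1/(2\alpha+d-1)}\rceil,\qquad N=\sum_{l\le K}M_l\lesssim K^{d-1},\qquad u=\sum_{l\le K}\pi_l .
\]
The first step is a consequence of \eqref{eq:entropy}.

\begin{lemma}[truncation]\label{lem:trunc}
For all sufficiently large $n$, we have $u\ge\pi_{\min}/2$ on $\overline B$ and $R(\nabla\log u)\lesssim K^{-2\alpha}$.
\end{lemma}

The second step is where the dimension drops from $d$ to $d-1$. It gives an exact formula for $u$ with few terms and bounded coefficients.

\begin{lemma}[sum of powers]\label{lem:powers}
There are weights $c_0,\dots,c_N\ge0$ summing to one, degrees $l_j\in\{0,\dots,K\}$ and vectors $w_j\in\C^d$ with $|w_j\cdot z|\le\norm z$ for all $z\in\R^d$, such that
\[
U(z):=\frac{u(z)}{Nu(0)}=\sum_{j=0}^Nc_j\re\big[(w_j\cdot z)^{l_j}\big].
\]
\end{lemma}

To compute $\nabla\log u=\nabla U/U$ we need only powers and one division per coordinate. Both are instances of
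\[
F_\theta(a,p)=p\prod_{j=0}^{J-1}\big(1-\theta_j+\theta_ja^{2^j}\big),\qquad \theta\in[0,1]^J,\quad a,p\in\C .
\]
Indeed,
\begin{align}
F_\theta(a,p)&=pa^l&&\text{if $\theta$ lists the binary digits of $l<2^J$},\label{eq:power}\\
F_\theta(1-t,p)&=2^{-J}\,\frac pt\,\big(1-(1-t)^{2^J}\big)&&\text{if $\theta=(\tfrac12,\dots,\tfrac12)$ and $t\ne0$}.\label{eq:quotient}
\end{align}
The last step emulates $F_\theta$ by a network. We identify $\C$ with $\R^2$ and allow auxiliary networks to have an output bias.

\begin{lemma}[repeated squaring]\label{lem:gadget}
For $J\ge1$ and $\theta\in[0,1]^J$ there is a ReLU network $\Phi_\theta\colon\C^2\to\C$ of depth $O(J^2)$, with width and weights bounded by an absolute constant, that has the following property. If $|a|,|p|\le1$ and $64^{-J}\le\eta\le4^{-J}$, then
\[
|\tilde a-a|\le\eta\ \text{ and }\ |\tilde p-p|\le\eta\quad\Longrightarrow\quad|\Phi_\theta(\tilde a,\tilde p)-F_\theta(a,p)|\le4^J\eta .
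\]
\end{lemma}

The three lemmas and Theorem~\ref{thm:approx} are proved in Appendix~\ref{app:approximation}.

\subsection{Proof of the main statement}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\TV\le1$, we may assume that $n$ is large. Take the size parameters of Theorem~\ref{thm:approx} and $\delta=1/n$. As $\varepsilon\ge r_n^\kappa$, Lemma~\ref{lem:loss} gives $\Lambda\lesssim\log n$. Lemma~\ref{lem:cover} gives
\[
\log\mathcal N(1/n)\lesssim\mathsf{SL}\log n\lesssim n^{\frac{d-1}{2\alpha+d-1}}\log^5n=nr_n^2\log^5n .
\]
Theorems~\ref{thm:oracle} and~\ref{thm:approx} now yield $\E[R(\hat s)]\lesssim r_n^2\log^6n$. By Propositions~\ref{prop:early} and~\ref{prop:girsanov} and Jensen's inequality,
\[
\E\big[\TV(\Pi^*,\Pi_{\hat s})\big]\lesssim\varepsilon+\sqrt{\E[R(\hat s)]}\lesssim r_n\log^3n.\qedhere
\]
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The rate of spherical FHDMs comes from a dimension count: there are only $O(K^{d-1})$ independent harmonic polynomials of degree at most $K$, and Lemma~\ref{lem:powers} turns this count into the size of a network. The boundary behaviour of the true score plays no part in the approximation, because \eqref{eq:entropy} reduces the error to values of $h$ on a sphere.

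The method has limits. It uses $(\mathcal H2)$ and $\alpha>(d-1)/2$ to keep the truncation $u$ positive. Identity \eqref{eq:entropy} holds on other domains, but Lemmas~\ref{lem:score} and~\ref{lem:powers} rely on the geometry of the ball. As in \cite{BT}, the loss is evaluated and minimised exactly and the diffusion is not discretised. We do not claim that the logarithmic factor is optimal.

\appendix

\section{Proofs for Section~\ref{sec:setting}}\label{app:setting}

\begin{proof}[Proof of Lemma~\ref{lem:doob}]
Under $\PP_0$, It\^o's formula shows that $g(Z_t)/g(z_0)$ is the stochastic exponential of $\int_0^t\nabla\log g(Z_r)\cdot\dd Z_r$. It is a bounded martingale, because $Z$ is stopped on $\partial B_\rho$. By Girsanov's theorem \cite[Theorem~5.22]{legall}, it is the density of $\PP_{\nabla\log g}$ with respect to $\PP_0$ up to time $t$. Apply this to $\mathbf 1_A(Z_t)\mathbf 1_{\{t<\tau\}}$ and integrate over $t$ to get the first formula in \eqref{eq:doob}. Apply it to $f(Z_\tau)\mathbf 1_{\{\tau\le t\}}$ and let $t\to\infty$ to get the second.

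Harmonicity gives $\Delta\log g=-\norm{\nabla\log g}^2$, and likewise for $u$. Therefore
\[
\Big(\frac12\Delta+\nabla\log g\cdot\nabla\Big)\log\frac gu=\frac12\norm{\nabla\log g-\nabla\log u}^2 .
\]
The operator on the left is the generator of $Z$ under $\PP_{\nabla\log g}$. As $\log(g/u)$ is smooth near $\overline B_\rho$ and $\tau$ is integrable, It\^o's formula gives \eqref{eq:entropy}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:score}]
We have
\[
s_x(z)=-\frac{2z}{1-\norm z^2}-d\,\frac{z-x}{\norm{z-x}^2},
\]
and the upper bound follows from $\norm{z-x}\ge1-\norm z$. For the lower bound, expand the square using $2z\cdot(z-x)=\norm{z-x}^2-(1-\norm z^2)$:
\[
\norm{s_x(z)}^2=\frac{4\norm z^2}{(1-\norm z^2)^2}+\frac{2d}{1-\norm z^2}+\frac{d(d-2)}{\norm{z-x}^2}
\ge\frac4{(1-\norm z^2)^2}\ge\frac1{(1-\norm z)^2}.
\]
Finally, differentiating Poisson's formula gives $\nabla u(z)=\int s_x(z)\,u(x)q(x\mid z)\,\sigma(\dd x)$. Thus $\nabla\log u(z)$ is an average of the vectors $s_x(z)$.
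\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:girsanov}]
Both drifts are bounded on $\overline B_\rho$. By Girsanov's theorem, the relative entropy of $\PP_{s^*}$ with respect to $\PP_s$, restricted to paths up to time $t$, is
\[
\frac12\E_{s^*}\int_0^{t\wedge\tau}\norm{(s-s^*)(Z_r)}^2\,\dd r\le\frac12R(s).
\]
By Pinsker's inequality $\TV\le\sqrt{\mathrm{KL}/2}$, the two probabilities of any event $\{\tau\le t,\ Z_\tau/\rho\in A\}$ differ by at most $\frac12\sqrt{R(s)}$. Let $t\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:denoising}]
By \eqref{eq:doob}, $\mu_x(\dd z)\,\Pi^*(\dd x)=\pi^*(x)q(x\mid z)\,\sigma(\dd x)\,\mu(\dd z)$. Integrating $1$ and $s_x(z)$ over $x$ gives
\[
\int\mu_x\,\Pi^*(\dd x)=h\,\mu=\mu_h,\qquad\int s_x\,\mu_x\,\Pi^*(\dd x)=(\nabla h)\,\mu=s^*\mu_h .
\]
Hence the expectation of
\[
L_s(X_1)-L_{s^*}(X_1)=\int\Big(\norm{s-s^*}^2+2(s-s^*)\cdot(s^*-s_{X_1})\Big)\,\dd\mu_{X_1}
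\]
is $R(s)$, since the cross term has mean zero.
\end{proof}

\section{Proof of the early stopping bound}\label{app:early}

\begin{proof}[Proof of Proposition~\ref{prop:early}]
By \eqref{eq:exit} and \eqref{eq:doob}, $\Pi_{s^*}$ has $\sigma$-density $h(\rho x)q(x\mid z_0/\rho)$, whereas $\Pi^*$ has density $\pi^*(x)q(x\mid z_0)$. On the ball of radius $2\norm{z_0}/(1+\norm{z_0})$, the function $q(x\mid\cdot)$ is bounded and Lipschitz, uniformly in $x$. Also $\norm{z_0/\rho-z_0}\le2\varepsilon$. Since $h(\rho x)=\sum_l\rho^l\pi_l(x)$ and $\alpha\ge1$,
\[
\TV(\Pi^*,\Pi_{s^*})\lesssim\varepsilon+\norm{h(\rho\,\cdot)-\pi^*}_2
\le\varepsilon+\Big(\sum_l(l\varepsilon)^2\norm{\pi_l}_2^2\Big)^{1/2}\lesssim\varepsilon.\qedhere
\]
\end{proof}

\section{Proofs for Section~\ref{sec:generalisation}}\label{app:generalisation}

\begin{proof}[Proof of Lemma~\ref{lem:loss}]
By Lemma~\ref{lem:score}, $1\le\norm{s_x}$ and $\norm{s-s_x}\le(12d+25)\norm{s_x}$ on $B$. It therefore suffices to bound $\int\norm{s_x}^2\,\dd\mu_x$. We have $q(x\mid\cdot)\le\varepsilon^{-d}$ on $\overline B_\rho$ and $q(x\mid z_0)\ge2^{-d}(1-\norm{z_0}^2)$. Identity \eqref{eq:entropy} with $g=q(x\mid\cdot)$ and $u=1$ gives
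\[
\int\norm{s_x}^2\,\dd\mu_x=2\,\E_{s_x}\Big[\log\frac{q(x\mid Z_\tau)}{q(x\mid z_0)}\Big]\lesssim\log\varepsilon^{-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:oracle}]
The number $\sqrt{L_s(x)}$ is the distance from $s$ to $s_x$ in $L^2(\mu_x)$. The triangle inequality and Lemma~\ref{lem:loss} thus give, for $s,s'\in\cS\cup\{s^*\}$,
\begin{equation}\label{eq:lipschitz}
|L_s(x)-L_{s'}(x)|\le2\sqrt\Lambda\,\norm{s-s'}_{L^2(\mu_x)}\le2\Lambda\sup_{B_\rho}\norm{s-s'} .
\end{equation}
Put $f_s=L_s-L_{s^*}$. Then $|f_s|\le\Lambda$. By Proposition~\ref{prop:denoising} and the first inequality in \eqref{eq:lipschitz},
\[
\E[f_s(X_1)]=R(s),\qquad\E[f_s(X_1)^2]\le4\Lambda R(s).
\]
Let $\lambda=1/(8\Lambda)$. Since $e^{-t}\le1-t+t^2$ for $|t|\le1$,
\[
\E\big[e^{-\lambda f_s(X_1)}\big]\le1-\lambda R(s)+4\Lambda\lambda^2R(s)\le e^{-\lambda R(s)/2}.
\]
By independence, $D(s)=\frac12R(s)-\frac1n\sum_if_s(X_i)$ satisfies $\E[e^{n\lambda D(s)}]\le1$.

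Take a $\delta$-dense subset $\{\phi_1,\dots,\phi_m\}$ of $\cS$ with $m=\mathcal N(\delta)$. By \eqref{eq:lipschitz}, $D$ is $3\Lambda$-Lipschitz in the uniform norm. Jensen's inequality then yields
\[
\E[D(\hat s)]\le3\Lambda\delta+\E\Big[\max_jD(\phi_j)\Big]
\le3\Lambda\delta+\frac1{n\lambda}\log\sum_j\E\big[e^{n\lambda D(\phi_j)}\big]
\le3\Lambda\delta+\frac{8\Lambda\log m}n .
\]
Since $\hat s$ minimises the empirical loss, $\E[\frac1n\sum_if_{\hat s}(X_i)]\le R(s)$ for every $s\in\cS$. Add the two bounds and multiply by two.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
This is the argument of \cite[Lemma~5]{schmidt}. Pad all hidden layers with zeros to width $\mathsf W$. There are then $P\le2(\mathsf L+1)\mathsf W^2$ parameter positions and at most $(P+1)^{\mathsf S}$ possible supports.

Let $T=2\mathsf{WB}$ and $z\in B$. By induction on $i$, the outputs of $A^i$ are bounded by $T^{i+1}$. Suppose that the parameters of two networks differ entrywise by at most $\eta$, and let $e_i$ be the largest difference between their outputs of $A^i$. Then
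\[
e_0\le\mathsf W\eta,\qquad e_i\le\mathsf{WB}(e_{i-1}+\eta)+2\mathsf WT^i\eta,
\]
so that $e_i\le(2T)^{i+1}\eta$. Take $\eta=\delta(2T)^{-\mathsf L-1}/\sqrt d$. For each support, divide the parameter cube into at most $(1+2\mathsf B/\eta)^{\mathsf S}$ cells of side at most $\eta$. Choose one element of $\cS$ from each cell that contains one. The chosen set is $\delta$-dense, whence
\[
\log\mathcal N(\delta)\le\mathsf S\log(P+1)+\mathsf S\log(1+2\mathsf B/\eta)\lesssim\mathsf{SL}\log(\mathsf{WB}/\delta).\qedhere
\]
\end{proof}

\section{Proofs for Section~\ref{sec:approximation}}\label{app:approximation}

\begin{proof}[Proof of Lemma~\ref{lem:trunc}]
Positivity follows from \eqref{eq:tail} and $h\ge\pi_{\min}$. Use \eqref{eq:entropy} with $g=h$, then \eqref{eq:doob}, and then $\log t\le t-1$ twice. Since $\E_0[h(Z_\tau)]=h(z_0)=1$ and $\E_0[u(Z_\tau)]=u(z_0)$, we obtain
\begin{align*}
\frac12R(\nabla\log u)&=\E_0\Big[\Big(h\log\frac hu\Big)(Z_\tau)\Big]+\log u(z_0)\\
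&\le\E_0\Big[\Big(\frac{h(h-u)}u+u-h\Big)(Z_\tau)\Big]=\E_0\Big[\frac{(h-u)^2}u(Z_\tau)\Big].
\end{align*}
By \eqref{eq:exit} and $u\ge\pi_{\min}/2$, the last expression is
\[
\lesssim\norm{(h-u)(\rho\,\cdot)}_2^2=\sum_{l>K}\rho^{2l}\norm{\pi_l}_2^2\le K^{-2\alpha}\norm{\pi^*}_{H^\alpha}^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:powers}]
Let $w=x+\mathrm iv$ with $x,v\in\R^d$ orthonormal. Then $|w\cdot z|\le\norm z$ by Bessel's inequality. Moreover $w\cdot w=0$, so the polynomial $\psi_{l,x,v}(z)=\re[(w\cdot z)^l]$ is harmonic and belongs to $\cY_l$.

Let $\nu_x$ be the uniform distribution on the unit vectors orthogonal to $x$. The average $\int\psi_{l,x,v}\,\nu_x(\dd v)$ lies in $\cY_l$, is invariant under the orthogonal maps fixing $x$, and equals $1$ at $x$. By the facts in Section~\ref{sec:assumptions}, it equals $Y_l(x,\cdot)/M_l$. This is Laplace's integral formula. Inserting it in \eqref{eq:component} gives
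\[
u=\sum_{l\le K}M_l\iint\psi_{l,x,v}\;\nu_x(\dd v)\,\pi^*(x)\,\sigma(\dd x).
\]
The mixing measure is positive and has mass $N\int\pi^*\dd\sigma=Nu(0)$. Hence $U$ is the mean of a probability measure on the set of all $\psi_{l,x,v}$ with $l\le K$. This is a compact subset of the $N$-dimensional space $\cY_0\oplus\dots\oplus\cY_K$, so $U$ lies in its convex hull. By Carath\'eodory's theorem, a point in the convex hull of a subset of an $N$-dimensional space is a convex combination of $N+1$ of its elements.
\end{proof}

We need one result on networks \cite[Proposition~III.3]{elbrachter}. For $\gamma\in(0,1/2)$ there is a ReLU network of depth $O(\log\gamma^{-1})$, width at most $5$ and weights bounded by $1$ that approximates $(y,y')\mapsto yy'$ on $[-2,2]^2$ with uniform error at most $\gamma$.

We connect networks by passing each intermediate value through $t=\ReLU(t)-\ReLU(-t)$. This at most doubles the layers adjacent to the junction and does not increase the weights. The same identity pads a network to any larger depth.

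\begin{proof}[Proof of Lemma~\ref{lem:gadget}]
Four real multiplication networks give a network $\mathrm{Mult}$ of depth $O(J)$, with bounded width and weights, such that $|\mathrm{Mult}(y,y')-yy'|\le64^{-J}$ for complex $|y|,|y'|\le2$. We have $F_\theta(a,p)=p_J$ for the recursion
\[
(a_0,p_0)=(a,p),\qquad a_{j+1}=a_j^2,\qquad p_{j+1}=p_j(1-\theta_j+\theta_ja_j).
\]
All factors in this recursion lie in the closed unit disc. Let $\Phi_\theta$ run the same recursion from $(\tilde a,\tilde p)$, with $\mathrm{Mult}$ in place of each product. It has depth $O(J^2)$ and bounded width and weights.

Suppose that after $j<J$ steps both errors are at most $4^j\eta$, which is at most $1$. The perturbed factors then have modulus at most $2$, so each error after the next step is at most $3\cdot4^j\eta+64^{-J}\le4^{j+1}\eta$. The claim follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
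Let $J=\lceil2\log_2n\rceil$, so that $K\le n$ and $n^2\le2^J\le2n^2$. With the notation of Lemma~\ref{lem:powers}, put
\[
V_k(z)=\frac{\partial_kU(z)}K=\sum_{j:\,l_j\ge1}\frac{c_jl_j}K\re\big[w_{jk}(w_j\cdot z)^{l_j-1}\big],\qquad k=1,\dots,d .
\]
Here the coordinates of $w_j$ satisfy $|w_{jk}|\le1$. By Lemmas~\ref{lem:trunc} and~\ref{lem:powers} and since $N\lesssim n$, there is a constant $c>0$ such that, on $\overline B$,
\[
c/n\le U\le1,\qquad|V_k|\le1,\qquad\partial_k\log u=KV_k/U .
\]

\emph{Powers.} For each $j$, apply $\Phi_\theta$ to $(w_j\cdot z,1)$, with $\theta$ the binary digits of $l_j$. If $l_j\ge1$, also apply $\Phi_\theta$ to $(w_j\cdot z,w_{jk})$ for each $k$, with $\theta$ the binary digits of $l_j-1$. By \eqref{eq:power} and Lemma~\ref{lem:gadget} with $\eta=64^{-J}$, each output has error at most $16^{-J}$ on $\overline B$. The coefficients in $U$ and in each $V_k$ are non-negative with sum at most one. One linear layer therefore produces $\tilde U$ and $\tilde V_k$ with errors at most $16^{-J}$.

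\emph{Division.} With $\theta=(\frac12,\dots,\frac12)$, define
\[
\phi_k=K2^J\re\Phi_\theta(1-\tilde U,\tilde V_k).
\]
By \eqref{eq:quotient} and Lemma~\ref{lem:gadget} with $\eta=16^{-J}$, we have on $\overline B$
\begin{equation}\label{eq:uniform}
|\phi_k-\partial_k\log u|\le K2^J4^{-J}+\frac KU(1-U)^{2^J}\le\frac1n+\frac{n^2}c\,e^{-cn}\lesssim\frac1n .
\end{equation}

\emph{Size.} The network $\phi=(\phi_1,\dots,\phi_d)$ consists of two stages with $O(N)$ parallel copies of the networks $\Phi_\theta$ in total. Each copy has bounded width and depth $O(J^2)$, hence $O(J^2)$ parameters. The connecting affine maps have $O(N)$ non-zero entries, all bounded by $1$. The final map is linear, with entries at most $K2^J\le2n^3$. After padding to a fixed depth, $\phi\in\mathrm{NN}(\mathsf{L,W,S,B})$ with
\[
\mathsf L\lesssim J^2,\qquad\mathsf W\lesssim N,\qquad\mathsf S\lesssim NJ^2,\qquad\mathsf B\lesssim n^3,
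\]
where the constants depend only on $d$. These parameters satisfy \eqref{eq:sizes}.

\emph{Growth and error.} For large $n$, \eqref{eq:uniform} and Lemma~\ref{lem:score} give $\norm{\phi(z)}\le1+(d+2)/(1-\norm z)$ on $B$, so $\phi\in\cS$. Finally, $\mu_h(B)\le\mu(B)\sup_Bh\lesssim1$ by \eqref{eq:doob}. Lemma~\ref{lem:trunc} and \eqref{eq:uniform} yield
\[
R(\phi)\le2R(\nabla\log u)+2\mu_h(B)\sup_B\norm{\phi-\nabla\log u}^2\lesssim K^{-2\alpha}+n^{-2}\lesssim r_n^2.\qedhere
\]
\end{proof}

\end{document}
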